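\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\h}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}

\title[Multiple Structures and Serre's Conditions]{Projective Dimension of Multiple Structures Satisfying Serre's Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huneke, Mantero, McCullough and Seceleanu showed that the height $h$ and the multiplicity $e$ of a homogeneous ideal primary to a linear prime almost never bound its projective dimension. They asked what happens under Serre's condition $(S_2)$. We prove that under $(S_2)$ the projective dimension is unbounded exactly when $h=2$ and $e\ge10$, or $h\in\{3,4\}$ and $e\ge5$, or $h\ge5$ and $e\ge3$. More generally, for all $k$ and all $h\ge2$ it is unbounded under $(S_k)$ once $e$ reaches an explicit threshold. This threshold is optimal when $h$ is at least a constant times $\log k$, and for each fixed $h$ it has the optimal order of growth $k^{h/(h-1)}$.
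\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $K$ of any characteristic. By a \emph{multiple structure} we mean a homogeneous ideal $I$, in a standard graded polynomial ring $R$ over $K$, that is primary to a prime $\p$ generated by linear forms. In small codimension and degree, those that define Cohen--Macaulay schemes have been classified; see Manolache \cite{Manolache} and Vatne \cite{Vatne}. Engheta \cite{Engheta} listed all unmixed ideals of height two and multiplicity two, and they satisfy $\pd(R/I)\le3$. Huneke, Mantero, McCullough and Seceleanu showed that this case is exceptional.

\begin{thm}[{\cite[Theorem 1.2]{HMMS}}]\label{Told}
If $h,e\ge2$ and $(h,e)\ne(2,2)$, then multiple structures of height $h$ and multiplicity $e$ have unbounded projective dimension.
\end{thm}

Finiteness results proved since then restrict the degrees of the generators, as in the classification of Mantero and McCullough \cite{MM} and the solution of Stillman's problem by Ananyan and Hochster \cite{AH}, or they concern prime ideals \cite{CCMPV}. Another natural restriction is on depth. The ideals built in \cite{HMMS} satisfy $(S_1)$ but not $(S_2)$, and \cite[Question 5.2]{HMMS} asks whether $(S_2)$, globally or on the punctured spectrum, permits a finite classification in each height and multiplicity. The closest positive result we know is Huneke's theorem \cite{Huneke} that $(S_k)$ and $e\le k$ imply the Cohen--Macaulay property.

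Call $I$ an \emph{$(S_k)$ structure} if it is a multiple structure and $R/I$ satisfies $(S_k)$. Call $(h,e)$ \emph{$k$-bounded} if $\pd(R/I)$ is bounded over all $(S_k)$ structures of height $h$ and multiplicity $e$, in any number of variables, and \emph{$k$-unbounded} otherwise. Our first result is the exact counterpart of Theorem~\ref{Told} for $(S_2)$.

\begin{thm}\label{TS2}
Let $h\ge2$. The pair $(h,e)$ is $2$-unbounded if and only if
\[
e\ \ge\ \begin{cases}10&\text{for }h=2,\\ 5&\text{for }h=3,4,\\ 3&\text{for }h\ge5.\end{cases}
\]
In these cases every integer $p\ge h+3$ occurs as $\pd(R/I)$.
\end{thm}

So the obstruction to classification found in \cite{HMMS} survives under $(S_2)$, and in that sense both parts of their question have a negative answer.

For general $k$, let $b(h,k)$ be the least colength of a monomial ideal of $K[x_1,\dots,x_h]$ with at least $2k+1$ minimal generators. For instance, $b(h,k)=1$ if $h\ge2k+1$, and $b(2,k)=\binom{2k+1}2$.

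\begin{thm}\label{TSk}
Let $h\ge2$ and $k\ge1$.
\begin{enumerate}
\item Suppose that $e\ge k+b(h,k)$, or that $h=2$ and $e\ge\binom{2k+1}2$. For every $p\ge h+3$ there is an $(S_k)$ structure of height $h$ and multiplicity $e$ with $\pd(R/I)=p$ and $\depth(R/I)=k$.
\item If $e<k+b(h,k)$ and $e\le2k$, then $(h,e)$ is $k$-bounded. Hence, when $b(h,k)\le k+1$,
\[
(h,e)\text{ is $k$-unbounded}\iff e\ge k+b(h,k).
\]
This applies whenever $k\ge2$ and $h\ge30\log_3(2k)$.
\item If $e<\bigl(k/(h+2^{h-1})\bigr)^{h/(h-1)}$, or if $h=2$ and $e<\binom{k+1}2$, then $(h,e)$ is $k$-bounded. For fixed $h$, the least $e$ with $(h,e)$ $k$-unbounded is therefore $\Theta(k^{h/(h-1)})$.
\end{enumerate}
\end{thm}

The case $k=1$ of (1) recovers Theorem~\ref{Told}. For $h\ge2k+1$, part (1) says that the projective dimension is already unbounded at $e=k+1$, the first multiplicity outside Huneke's theorem. We do not determine the exact threshold when $k\ge3$ and $b(h,k)>k+1$; see Section~\ref{Sq}.

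The boundedness statements grow out of the following result. The \emph{generic type} of $I$ is the socle dimension of $R_\p/I_\p$.

\begin{thm}\label{Ttype}
The projective dimension of an $(S_k)$ structure of generic type less than $k$ is bounded in terms of $h$, $e$ and $k$. In particular, it is bounded for generically Gorenstein $(S_2)$ structures of given height and multiplicity.
\end{thm}

We use no linkage. Instead we treat $R/I$ as a module over the polynomial ring $R/\p$. The examples are obtained by placing one of Bruns's syzygy modules of minimal rank \cite{Bruns} in the socle of $R/I$. Thickening a scheme along a quotient of its conormal module is a classical device (see \cite{BF}), and Ullery \cite{Ullery} used it on linear spaces to transfer large regularity from modules to ideals. The bounds combine the Evans--Griffith theory \cite{EG} with the small subalgebras of \cite{AH}.

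Section~\ref{Sb} fixes notation and recalls the results we quote. Section~\ref{Sm} proves the three theorems, assuming two propositions. The first, which supplies the examples, is proved in Section~\ref{Sc}. The second concerns four Hilbert functions in height two and is proved in Section~\ref{Sf}. Section~\ref{Sq} discusses what remains open.

\section{Background}\label{Sb}

Let $S=K[t_1,\dots,t_n]$, with graded maximal ideal $\m$ and fraction field $L$. Write $R=S[x_1,\dots,x_h]$ and $\p=(x_1,\dots,x_h)$. Let $U_i$ be the free $S$-module of forms of degree $i$ in the $x$'s. An element of $U_i$ of total degree $i+\delta$ has \emph{coefficient degree} $\delta$, and it is \emph{constant} if $\delta=0$.

Unless we say otherwise, modules are finitely generated graded $S$-modules, and $M^*=\Hom_S(M,S)$. For $P\in\Spec S$ put $M(P)=M\otimes\kappa(P)$. An element \emph{vanishes at} $P$ if it is zero in $M(P)$. We write $M_L=M\otimes L$. A submodule is \emph{saturated} if the quotient is torsion-free. The unit ideal has infinite height.

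A module $M$ is $(S_k)$ if $\depth M_P\ge\min\{k,\h P\}$ for all $P$, or equivalently if it is a $k$th syzygy. It is then free at all primes of height at most $k$, and the kernel of any surjection from a free module onto $M$ is $(S_{k+1})$. Condition $(S_2)$ means reflexive. A saturated submodule of a reflexive module is reflexive, and a reflexive module of rank one is free. The depth lemma gives the following.

\begin{lem}\label{Ldepth}
Let $E$ be $(S_{k+1})$ and let $G$ be $(S_k)$. If $E\to G$ is split injective at all primes of height at most $k$, then it is injective and its cokernel is $(S_k)$.
\end{lem}

A homogeneous ideal $I$ with radical $\p$ is a multiple structure of multiplicity $e$ exactly when $A=R/I$ is torsion-free of rank $e$ over $S$. In that case $\p^e\subseteq I$, the ring $A$ is $(S_k)$ if and only if the $S$-module $A$ is, and
\[
\pd_RA=h+\pd_SA .
\]
The \emph{generic Hilbert function} of $I$ is $a_i=\dim_L\p^iA_L/\p^{i+1}A_L$, and its \emph{order} is the largest $s$ with $I\subseteq\p^s$.

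For $h=2$ we use the following standard facts. One has $a_i=i+1$ for $i<s$, and $s\ge a_s\ge a_{s+1}\ge\cdots$. The ideal $I_L$ needs at most $s+1$ generators, so the generic type is at most $s$. Finally, a hyperplane in the space of binary forms of degree $i$ that does not generate all forms of degree $i+1$ consists of the multiples of one linear form.

We quote three substantial results. One is Hochster's theorem that a Noetherian local ring containing a field has a balanced big Cohen--Macaulay module, that is, a module, not necessarily finitely generated, on which every system of parameters is a regular sequence \cite[Section 8.5]{BH}. The other two are as follows.

\begin{thm}[Evans--Griffith \cite{EG}]\label{TEG}
An $(S_k)$ module of rank less than $k$ is free.
\end{thm}

\begin{thm}[Ananyan--Hochster {\cite[Theorem B]{AH}}]\label{TAH}
Any $r$ forms of degree at most $d$ in $S$ lie in a $K$-subalgebra generated by a regular sequence of forms whose length is bounded in terms of $r$ and $d$.
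\end{thm}

We also need the usual general position argument.

\begin{lem}\label{Lgen}
Let $M$ and $N$ be locally free of ranks $r\le r'$ on an open set $\Omega\subseteq\Spec S\setminus\{\m\}$. Let $\mathcal H$ be a finite-dimensional affine space of maps $M\to N$ that maps onto $\Hom(M(a),N(a))$ for each closed point $a\in\Omega$. Then a general member of $\mathcal H$ is split injective at every prime in $\Omega$ of height at most $r'-r$. The hypothesis holds for $\mathcal H=\Hom(M,N)_d$ when $d\gg0$.
\end{lem}

\begin{proof}
The noninjective matrices have codimension $r'-r+1$. Hence so does their preimage in $\mathcal H\times\Omega$, and its general fibre over $\mathcal H$ has at least this codimension in $\Omega$. For the last assertion, take $d$ at least as large as the degrees of the generators of $\Hom(M,N)$.
\end{proof}

\section{Main Results}\label{Sm}

\subsection{The method of proof}
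To show that $(h,e)$ is $k$-bounded, we take a sequence of $(S_k)$ structures whose projective dimensions tend to infinity and approximate it as closely as possible by ideals defined in bounded degree. The discrepancy turns out to contribute rank at least $k$ to the socle. This proves Theorem~\ref{Ttype}, and for small $e$ it leaves too little room for the rest of the algebra.

\subsection{Homological preliminaries}
In this subsection $G$ is a graded free module and $A=G/E$ is $(S_k)$. We write $E_{\le d}$ for the submodule generated by the elements of $E$ of degree at most $d$. The first lemma is a graded refinement of the order ideal theorem of Evans and Griffith, and it uses big Cohen--Macaulay modules in the same way.

\begin{lem}\label{Lkey}
Let $P$ be a homogeneous prime of height less than $k$. Let $S/P\subseteq\tilde S\subseteq\kappa(P)$ be a graded module-finite extension. If $v\in(G\otimes\tilde S)_d$ lies in the span of $E$ in $G(P)$, then it lies in the span of $E_{\le d}$.
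\end{lem}

\begin{proof}
Put $c=\h P$. Let $\mathcal B$ be a balanced big Cohen--Macaulay module over the localization of $\tilde S$ at its graded maximal ideal.

We first note that $\Tor_i^S(M,\mathcal B)=0$ for all $M$ and all $i>c$. Work over $S_\m$ and use descending induction on $i$. It suffices to treat $M=S_\m/P'$ with $P'$ prime. This embeds in $S_\m/(\mathbf y)$ for a regular sequence $\mathbf y$ of length $g=\h P'$, so by induction $\Tor_i(M,\mathcal B)$ embeds in the Koszul homology $H_i(\mathbf y;\mathcal B)$. This is zero if $g\le c$. If $g>c$, the ideal $(\mathbf y)$ extends to an ideal containing $g-c$ parameters of $\tilde S$. They are regular on $\mathcal B$, so again $H_i(\mathbf y;\mathcal B)=0$ for $i>c$.

Since $A$ is a $k$th syzygy and $k>c$, there is an embedding of $A$ in a free module $G'$ that stays injective after tensoring with $\mathcal B$. The image of $v$ in $G'\otimes\tilde S$ is generically zero, hence zero. So $v\mathcal B$ lies in the image of $E\otimes\mathcal B$.

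Suppose the conclusion fails. Then some homogeneous map $\varphi\colon G\otimes\tilde S\to\tilde S$ kills $E_{\le d}$ and has $f=\varphi(v)\ne0$. With $m=\deg f$ we get $\varphi(E)\subseteq\tilde S_{>m}$, and therefore
\[
f\mathcal B\subseteq\tilde S_{>m}\mathcal B .
\]
This is impossible if $m=0$. If $m>0$, extend $f$ to a system of parameters $\mathbf f$ consisting of forms of degree $m$. As $\tilde S$ is finite over $K[\mathbf f]$, we have $(\tilde S_{>m})^N\subseteq(\mathbf f)^{N+1}$ for large $N$. Thus $f^N\mathcal B\subseteq(\mathbf f)^{N+1}\mathcal B$. Regular sequences are quasi-regular \cite[Theorem 1.1.7]{BH}, so $\mathcal B=(\mathbf f)\mathcal B$, a contradiction.
\end{proof}

\begin{cor}[Order ideal theorem]\label{Corder}
A homogeneous element of an $(S_k)$ module $A$ that vanishes at a homogeneous prime of height less than $k$ belongs to $\m A$.
\end{cor}

\begin{proof}
Otherwise it lifts to a basis element $v$ of $G$ in a minimal presentation. All elements of $E_{\le\deg v}$ have $v$-coordinate zero, contradicting Lemma~\ref{Lkey}.
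\end{proof}

\begin{lem}\label{Lrank}
Suppose that a $K$-subspace $V\subseteq G_d$ generates a submodule of rank $r<k$ in $A$. Then it also generates a submodule of rank $r$ in $A'=G/E_{\le d}$.
\end{lem}

\begin{proof}
Let $\Omega$ be the dense open cone on which $A$, $A'$ and their quotients by the images of $SV$ are locally free. Choose a closed point $a\in\Omega$, and let $v\in V$ be zero in $A(a)$. On $\Omega$, the element $v$ is a section of a rank $r$ subbundle of $A$. So its zero locus has a component through $a$ of codimension at most $r$. The generic point $P$ of this component is homogeneous. By Lemma~\ref{Lkey}, $v$ is zero in $A'(P)$, and hence in $A'(a)$. Thus $V\to A(a)$ and $V\to A'(a)$ have the same rank.
\end{proof}

\subsection{Approximation in bounded degree}
Fix $h$ and $e$, and put $G=R/\p^e$. We identify ideals containing $\p^e$ with their images in $G$. We now consider sequences of objects, with the number of variables of $S$ allowed to vary, and we suppress the index.

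Call a sequence of saturated submodules $M\subseteq G$ \emph{tame} if the spaces $M_L$ are spanned by homogeneous elements of $G$ of uniformly bounded degree. By Cramer's rule, tameness is preserved by intersections, by colons with $\p^j$, and by multiplying by $\p^j$ and saturating.

\begin{lem}\label{Ltame}
If $M$ is tame, then $\pd_S(G/M)$ and $\pd_S(G/M)^{**}$ are bounded.
\end{lem}

\begin{proof}
By Theorem~\ref{TAH}, the coefficients of a basis of $M_L$ lie in a polynomial subring $S'$ of bounded dimension over which $S$ is flat. Saturation and duals commute with this flat extension. So both modules are extended from $S'$.
\end{proof}

\begin{prop}\label{Phull}
Let $I$ be a sequence of $(S_k)$ structures of height $h$ and multiplicity $e$ with $\pd(R/I)\to\infty$. After passing to a subsequence, there is a tame sequence of ideals $J\supsetneq I$ with the following properties.
\begin{enumerate}
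\item $J$ and $I$ have the same order.
\item If $C=J/I$ and $j$ is the largest integer with $\p^jC\ne0$, then $\rank\p^jC\ge k$.
\end{enumerate}
In particular, $I$ has generic type at least $k$ along the subsequence.
\end{prop}

\begin{proof}
Among all subsequences, and all tame sequences of ideals $J\supseteq I$ on them with $\rank R/J$ constant, choose one for which this rank is largest. Then $J\ne I$ by Lemma~\ref{Ltame}. We may assume that $j$, $\rank\p^jC$ and the order $s$ of $I$ are constant. Since $J\cap\p^s$ is tame and contains $I$, maximality gives (1).

Suppose that $\rank\p^jC<k$. For some fixed $d$, the image of $(\p^jJ)_L$ in $G_L$ is spanned by a subspace of $G_d$; one multiplies by powers of a linear form of $S$ to equalize degrees. With $E=I/\p^e$, Lemma~\ref{Lrank} shows that this image has the same intersection with $E_L$ as with $(E_{\le d})_L$. Hence the ideal $I'=I\cap(\p^jJ+\p^e)_L$ is tame.

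It follows that $J\cap(I':\p^j)$ is tame. This ideal contains $I$, and it is smaller than $J$ because $\p^jJ\not\subseteq I$. This contradicts maximality and proves (2). Finally, $\p^jC$ is killed by $\p$.
\end{proof}

When the socle is large, we can count the generators of $A$.

\begin{lem}\label{Lcount}
Let $I$ be an $(S_k)$ structure of multiplicity $e\ge2$ and generic type $\tau$, and assume $b:=e-\tau\le k$. Then there is a monomial ideal of colength $b$ in $K[x_1,\dots,x_h]$, with $\mu$ minimal generators say, such that $A=R/I$ is generated over $S$ by $b+\mu$ elements.
\end{lem}

\begin{proof}
The algebra $B=R/(I:\p)=S\oplus\p B$ has rank $b$. Choose a closed point $a\ne\m$ at which $B$ is free, and a linear form $t\in S$ with $t(a)=1$. (We may adjoin a variable to ensure $n\ge1$.) Write $B(a)=K[x_1,\dots,x_h]/J_a$.

Let $f=f_1+\dots+f_d\in J_a$, with $f_i$ a form of degree $i$, and put $v=\sum t^{d-i}f_i$. Then $v$ is a homogeneous element of $\p B$ that vanishes at $a$. As $\p B$ has rank $b-1$, it vanishes at a homogeneous prime $P$ of height at most $b-1<k$. Hence each $x_iv$ is zero in $A(P)$. By Corollary~\ref{Corder}, $x_iv\in\m A$, so $x_if_d$ is zero in $A/\m A$.

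Let $J'$ be the ideal of top degree forms of $J_a$; it has colength $b$. We have shown that $A/\m A$ is a quotient of $K[x_1,\dots,x_h]/(x_1,\dots,x_h)J'$. An initial ideal of $J'$ has the same colength and at least as many generators, so it has the required property.
\end{proof}

\subsection{The base cases}
The next two propositions are proved in Sections~\ref{Sc} and~\ref{Sf}.

\begin{prop}\label{Pex}
Let $n\ge k+3$. In each of the following cases there is an $(S_k)$ structure $I\subset R$ of multiplicity $e$ with $\pd_S(R/I)=n-k$:
\begin{enumerate}
\item $e\ge k+b(h,k)$;
\item $h=2$ and $\binom{2k+1}2\le e<k+\binom{2k+1}2$;
\item $h=3$, $k=2$ and $e=5$.
\end{enumerate}
\end{prop}

\begin{prop}\label{Pfour}
Let $I$ be an $(S_2)$ structure of height two with generic Hilbert function
\[
(1,2,2,2),\quad(1,2,2,2,1),\quad(1,2,2,2,1,1)\quad\text{or}\quad(1,2,2,2,2).
\]
Then $\pd_S(R/I)\le3$.
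\end{prop}

\subsection{Proofs of the main theorems}
Theorem~\ref{Ttype} is the last assertion of Proposition~\ref{Phull}.

\begin{proof}[Proof of Theorem~\ref{TSk}]
(1) Apply Proposition~\ref{Pex} with $n=p+k-h$.

(2) Suppose $(h,e)$ is $k$-unbounded. By Theorem~\ref{Ttype} there is a structure with $\pd_SA\ge2$ and generic type $\tau\ge k$. Then $b=e-\tau$ is at most $k$ and less than $b(h,k)$. By Lemma~\ref{Lcount}, $A$ is generated by $b+2k\le e+k$ elements. Their module of relations is $(S_{k+1})$ of rank at most $k$, so it is free by Theorem~\ref{TEG}. This is a contradiction.

For the last claim, let $d\ge1$ be maximal with $\binom{4d-1}d\le2k$, and let $a$ be minimal with $\binom{a+d-1}d>2k$. Then $a\ge3d+1$ and $3^d\le2k$. Also $a\le30d$, because
\[
\binom{31d-1}d\ge10\binom{4d-1}d>\binom{4d+3}{d+1}>2k .
\]
So $a\le h$. The ideal $(x_1,\dots,x_a)^d+(x_{a+1},\dots,x_h)$ has more than $2k$ minimal generators, and its colength is
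\[
\binom{a+d-1}{d-1}=\frac{d(a+d-1)}{a(a-1)}\binom{a+d-2}d\le\frac49\cdot2k<k .
\]

(3) By Theorem~\ref{Ttype} it suffices to show that the generic type $\tau$ is less than $k$. For $h=2$ we have $e\ge\binom{\tau+1}2$, since the order is at least $\tau$.

In general, passing to an initial ideal does not decrease $\tau$, so we may count the socle monomials of a monomial ideal of colength $e$. Each line parallel to a coordinate axis contains at most one of them. Hence, for any integer $T\ge1$, at most $e/T$ of them have $i$th exponent at least $T$, and at most $T^{h-1}$ have all exponents less than $T$. Taking $T=\lceil e^{1/h}\rceil$ gives $\tau\le(h+2^{h-1})e^{(h-1)/h}$, as required. Finally, the powers of $(x_1,\dots,x_h)$ show that $b(h,k)=O(k^{h/(h-1)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TS2}]
We have $b(h,2)=10,4,3$ for $h=2,3,4$, and $b(h,2)=1$ for $h\ge5$. So Proposition~\ref{Pex} provides all the examples, and Theorem~\ref{TSk}(2) gives the converse for $h\ge3$.

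It remains to exclude a sequence with $h=2$, $e\le9$ and $\pd A\to\infty$. Take $J$, $C$ and $j$ from Proposition~\ref{Phull}, and let $s$ be the common order of $I$ and $J$.

Suppose $j\ge1$. Then $\p^jC\subseteq\p^{s+1}A$, so the socle of $\p^{s+1}A_L$ has dimension at least two. If $a_{s+1}\le1$, this module would be uniserial. Hence $s\ge a_s\ge a_{s+1}\ge2$. Since $e\le9$, this forces $s=2$ and $a_2=a_3=2$. The Hilbert function is then one of those in Proposition~\ref{Pfour}, a contradiction.

So $j=0$, and the saturation $I'$ of $\p J$ is a tame ideal contained in $I$. If $\rank I/I'\le1$, then the surjection $(R/I')^{**}\to A$ has a free kernel. This contradicts Lemma~\ref{Ltame}.

Otherwise $\rank J/\p J\ge2+\rank C\ge4$. So $J$ has order at least three, while $\rank R/J\le7$. Thus $\p^4\subseteq J\subseteq\p^3$, $\rank J/\p J=4$ and $\rank C=2$. By the facts in Section~\ref{Sb} and Gauss's lemma, either $J=\p^3$, or $J=\ell U_2+\p^4$ for a primitive $\ell\in U_1$. In the second case $J/\p J$ is the direct sum of a free module of rank three and a module of rank one. So in both cases $(J/\p J)^{**}$ is free of rank four. It maps onto the reflexive module $C$. The kernel is $(S_3)$ of rank two, hence free. Therefore $\pd_SC\le1$. Since $\pd_SR/J$ is bounded by Lemma~\ref{Ltame}, so is $\pd_SA$, a contradiction.
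\end{proof}

\section{Two Families of Primary Ideals}\label{Sc}

We now prove Proposition~\ref{Pex}. In both families we start from an $(S_k)$ structure $J$ with $\pd_SR/J\le1$. We then find a graded quotient $M$ of $J/\p J$ that is $(S_k)$, with rank $k$ and projective dimension $n-k$. The kernel $I$ of $J\to M$ contains $\p J$, so it is an ideal. The sequence
\[
0\to M\to R/I\to R/J\to0
\]
shows that $I$ is an $(S_k)$ structure of multiplicity $e(R/J)+k$ with $\pd_SR/I=n-k$.

\subsection{The Bruns module}
We recall the construction of \cite{Bruns}. The $(k+1)$st syzygy $Z$ of $K$ over $S$ has rank $\rho=\binom{n-1}k\ge k+1$ and projective dimension $n-k-1\ge2$. Let $W$ be the cokernel of a general map $S(-d)^{\rho-k-1}\to Z$ with $d\gg0$. By Lemmas~\ref{Lgen} and~\ref{Ldepth},
\[
W\text{ is }(S_{k+1}),\qquad\rank W=k+1,\qquad\pd W=n-k-1 .
\]
We shift the grading of $W$ as needed without changing notation.

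\subsection{Thickening a monomial ideal}
Let $e\ge k+b(h,k)$. In a monomial ideal of finite colength, removing the single monomial that is the least power of $x_1$ raises the colength by one and does not lower the number of generators. So there is a monomial ideal of colength $e-k$ with at least $2k+1$ generators. Let $J$ be its extension to $R$.

Both $R/J$ and $J/\p J$ are free over $S$. Choose a graded free quotient $G_0$ of $J/\p J$ of rank $2k+1$. By Lemma~\ref{Lgen}, a general map $W\to G_0$ of large degree is split injective at all primes of height at most $k$. Its cokernel $M$ has the required properties by Lemma~\ref{Ldepth}. This proves case (1).

\subsection{Thickening an ideal that is not Cohen--Macaulay}
In cases (2) and (3), the module $J/\p J$ will have rank only $2k$. We compensate by choosing $J$ in terms of $W$. Fix integers $m\le d$ as follows:
\[
d=2k-1,\quad m=e-k-\tbinom{2k}2\quad\text{in case (2)};\qquad m=d=1\quad\text{in case (3)}.
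\]
In case (2) we have $k\le m\le2k-1$. So in both cases $U_m$ has a summand $U'$ spanned by $k+1$ monomials.

Choose a general $s\in W$ of large degree, and then a general $\varphi\colon W\to U'$ of large degree. By two applications of Lemma~\ref{Lgen}, neither $s$ nor $q=\varphi(s)$ vanishes at a prime of height at most $k$. At such primes multiplication by $q$ is split injective, and $\overline W=W/Ss$ is free of rank $k$. Put
\[
J=qU_{d-m}+\p^{d+1}.
\]
Then $R/J=\bigoplus_{i<d}U_i\oplus U_d/qU_{d-m}$ is $(S_k)$, has projective dimension at most one, and has rank $e-k$. The module $T=J/\p J$ is the cokernel of
\[
\partial\colon G_1=U_{d+1-m}\longrightarrow G_0=qU_{d-m}\oplus U_{d+1},\qquad\partial(g)=(0,qg),
\]
with $G_1$ suitably shifted. It has rank $2k$ and is free at all primes of height at most $k$.

Fix a monomial $\gamma\in G_1$ and define $\alpha\colon W\to G_0$ by $\alpha(w)=(0,\gamma\varphi(w))$. Then $\alpha(s)=\partial\gamma$. The element $s$ vanishes at only finitely many primes of height $k+1$. Choose a form $f\in S$ of large degree outside all of them. Put $\psi=f\alpha+\beta$, where $\beta\colon\overline W\to G_0$ is general of the same degree as $f\alpha$.

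Since $\psi(s)=\partial(f\gamma)$, the map $\psi$ induces a map $\overline W\to T$. By Lemma~\ref{Lgen}, applied to the affine space obtained by varying $\beta$, this map is split injective at all primes of height at most $k$. Now set
\[
E=(W\oplus G_1)/S\,(s,-f\gamma).
\]
The element $(s,-f\gamma)$ vanishes at no prime of height at most $k+1$. So $E$ is $(S_{k+1})$ by Lemma~\ref{Ldepth}, and $\pd E=n-k-1$.

The module $E$ is an extension of $\overline W$ by $G_1$. Hence $(\psi,\partial)\colon E\to G_0$ is split injective at all primes of height at most $k$. Its cokernel $M$ is a quotient of $T$ of rank $k$. It is $(S_k)$ by Lemma~\ref{Ldepth}, and $\pd M=n-k$. This completes the proof of Proposition~\ref{Pex}. \qed

\section{Four Hilbert Functions in Height Two}\label{Sf}

We now prove Proposition~\ref{Pfour}. Write $\p=(x,y)$ and $A=R/I$. The \emph{initial form} of an element is its component of lowest degree in $x,y$. In all four cases $I_L$ contains a homogeneous element
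\[
F=q+c_3+c_4+\cdots,\qquad q\in U_2\text{ primitive},\quad c_i\in(U_i)_L .
\]
Let $\delta$ be the coefficient degree of $q$ and let $\fc$ be the ideal of its coefficients, so that $\h\fc\ge2$. By Gauss's lemma, every initial form of degree $2$ or $3$ of an element of $I$ is a multiple of $q$ in $R$. The same holds in degree $4$ if $a_4=2$.

\subsection{The function $(1,2,2,2)$}
Let $G=R/\p^4$ and $E=I/\p^4$. We show that $E$ is free. It contains $qU_1$, and $E/qU_1$ is the ideal of those $a\in S$ for which $aq$ is the quadratic part of an element of $E$. If this is the unit ideal, we are done.

Otherwise $E$ is zero in degrees below $\delta+3$, so $xq\notin\m E$. The module $E$ is $(S_3)$ and is a summand of $G$ at all primes of height two. So Corollary~\ref{Corder} gives $\h\fc\ge3$. Then $G/qU_1$ is reflexive, and its saturated rank one submodule $E/qU_1$ is free.

\subsection{The functions $(1,2,2,2,1)$ and $(1,2,2,2,1,1)$}
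Let $\sigma=4$ in the first case and $\sigma=5$ in the second. The module $A\cap\p^\sigma A_L$ is reflexive of rank one. So it equals $Sw$ for some $w$ with $1\le\deg w\le\sigma$.

If $\sigma=5$, the initial forms of $I_L$ in degrees $4$ and $5$ are the multiples of a primitive form $\ell=fx+gy$. The map $U_5\to Sw$ factors through $U_5/\ell U_4\cong(f,g)^5$. So $5-\deg w$ is at least five times the coefficient degree of $\ell$. Thus $\ell$ is constant, and we take $\ell=x$. Then $q\in xU_1$, the image of $xU_3$ in $A$ lies in $Sw$, and $x\p^4\subseteq I$.

Consequently $A$ is generated by the ten monomials of degree at most three, by $w$, and, if $\sigma=5$, by $y^4$. The module of relations is $(S_3)$ of rank three. If this generating set is not minimal, that module is the sum of $S$ and an $(S_3)$ module of rank two. It is then free, and $\pd_SA\le1$.

Assume therefore that the generating set is minimal, so $\deg w\ge4$. Two members $u,u'$ of a minimal generating set of a reflexive module are linearly independent over $S$. Indeed, a relation $au=a'u'$ with $a,a'\in\m$ coprime would give $u\in a'A$. We reach a contradiction by finding a dependent pair.

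The relation $xF=0$ shows that $xq\in Lw$ in $A_L$. If $\delta=0$, then $xq,w$ is a dependent pair. So let $\delta\ge1$.

If $\sigma=4$, then $\deg w=4$, and $U_4\to Sw$ is given by a nonzero constant functional. Expand $q$ in the monomials of $S$. Its coefficients span a space of constant quadrics of dimension at least two, and the functional kills all their multiples. Two coprime quadrics generate all quartics. So, after a change of coordinates, this space is $\langle x^2,xy\rangle$ and $xU_3\subseteq I$. Now $xF=0$ reads $xq=0$, so $x^3,x^2y$ is a dependent pair.

If $\sigma=5$, write $q=x(ux+vy)$ with $u,v\in S_\delta$ linearly independent over $K$. If $\deg w=5$, then $xU_3\subseteq I$ for degree reasons, and we conclude as before. If $\deg w=4$, the map $xU_3\to Sw$ is constant and kills $x^2q$ and $xyq$. Hence in $A$ we have
\[
x^4=x^3y=x^2y^2=0,\qquad xy^3=\lambda w,\qquad y^5=tw,
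\]
with $\lambda\in K$ and $0\ne t\in S_1$. The relation $y^2F=0$ shows that the coefficient of $y^3$ in $c_3$ is $-\lambda v/t$. Then $xF=0$ becomes
\[
tu\,x^3+v\,(t\,x^2y-\lambda^2w)=0 .
\]
So $x^3,x^2y$ is a dependent pair if $\lambda=0$, and $x^3,\ w-\lambda^{-2}tx^2y$ is one if $\lambda\ne0$.

\subsection{The function $(1,2,2,2,2)$}
Let $G=R/\p^5$, $E=I/\p^5$ and $E^i=E\cap\p^iG$. For $i\ge1$ put $Q_i=U_i/qU_{i-2}$, a torsion-free module of rank two. The space $E_L$ consists of the multiples of $F$. So, up to shifts,
\[
E^4=qU_2,\qquad E^3/E^4\cong H:=\{\ell\in U_1:\ell c_3\in Q_4\},\qquad E/E^3\cong\fa ,
\]
where $\fa$ is the ideal of those $a$ for which $aq$ is the quadratic part of an element of $E$. Note that $\fa U_1\subseteq H$.

At a prime not containing $\fa$, the module $E$ has a basis consisting of the six monomial multiples of one element with initial form $q$. One of these is $x^2q$. In particular we may assume $\fa\ne S$, so that $E$ is zero in degrees below $\delta+3$.

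\medskip\noindent\emph{Step 1: the case $\h\fc=2$.}
Let $P\supseteq\fc$ be a prime of height two. Since $E_P$ is a summand of $G_P$, the element $x^2q$ is zero in $E(P)$. Hence $\fa\subseteq P$. Moreover, by Corollary~\ref{Corder}, $x^2q$ is an $S$-linear combination of elements of $E$ of degree $\delta+3$. If $\dim_K\fa_1\le1$, a $K$-basis of these elements is $S$-linearly independent modulo $\p^4$, and no such combination exists. So $\fa=P$ is generated by two linear forms.

As $E^3$ is reflexive and $E^4$ is free, $H$ has depth at least two at all primes of height at least three. Thus $U_1/H$ is a torsion-free quotient of $(S/\fa)^2$, and so it has projective dimension at most one over $S/\fa$. This gives $\pd H\le2$, $\pd E\le2$ and $\pd_SA\le3$.

\medskip\noindent\emph{Step 2: a reduction.}
From now on $\h\fc\ge3$, so each $Q_i$ is reflexive. We will show that $E$ is free. Inside $(Q_4)_L$ put
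\[
\Lambda_0=Q_4+c_3U_1,\qquad\Lambda=\Lambda_0^{**}.
\]
Then $\Lambda_0/Q_4\cong U_1/H$ is generated in degree $\delta+3$. It suffices to prove:
\begin{equation}\label{Egoal}
H\text{ is free, and }\Lambda_0=\Lambda\text{ at all primes of height at most two.}\tag{$*$}
\end{equation}
Indeed, $G/E^3$ has a submodule isomorphic to $\Lambda_0$ with quotient $U_0\oplus U_1\oplus U_2\oplus Q_3$. So \eqref{Egoal} implies that $E^3$ is free and, by Lemma~\ref{Ldepth}, that $G/E^3$ is reflexive. Its saturated rank one submodule $E/E^3$ is then free.

Let $D$ generate the principal ideal $\{a:ac_3\in Q_3\}$. Then $\fa\subseteq(D)$. If $D$ is a unit, \eqref{Egoal} is clear, so assume $\deg D\ge1$. After multiplying $F$ by a unit of $G_L$, we may assume $c=Dc_3\in U_3$. Put $F_0=Dq+c$.

The saturation of $E+\p^4G$ in $G$ is $SF_0+qU_1+\p^4G$. Hence the reflexive module $N=A\cap\p^4A_L\subset(Q_4)_L$ equals $\Lambda_0+SF_0$. It contains $\Lambda$, and therefore
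\begin{equation}\label{Edeg}
(\Lambda/Q_4)_i=0\ \text{ for }i<\delta+3,\qquad(\Lambda/\Lambda_0)_i=0\ \text{ for }i<\delta+2+\deg D .
\end{equation}

At a prime $P$ of height at most two, $q$ is nonzero in $U_2(P)$. Choose a constant linear form $\tau$ that does not divide it there. Dehomogenizing gives
\begin{equation}\label{Eloc}
(Q_i)_P=\tau^i\cO\qquad(i\ge1),
\end{equation}
where $\cO$ is the quotient of $S_P[z]$ by a monic quadratic. Let $\Delta$ be the determinant of the inclusion of reflexive modules $H\subseteq U_1$. Since $\Delta U_1\subseteq H$, formula \eqref{Eloc} shows that $D$ divides $\Delta$.

\medskip\noindent\emph{Step 3: linear factors of $D$.}
Let $t$ be a linear factor of $D$ with $H\not\subseteq tU_1$. We claim that \emph{the elements of $\Lambda/Q_4$ killed by $t$ form a free $S/t$-module of rank one, generated in degree $\delta+3$.}

Call this module $\Gamma$, and use bars for reduction modulo $t$. The form $\bar q$ is still primitive, and $\Gamma$ lies in $t^{-1}Q_4/Q_4\cong\bar U_4/\bar q\bar U_2$. It has rank one over $S/t$, because $U_1/H$ is nonzero and cyclic at $(t)$. It contains the image of $\bar c\bar U_1$, and $\bar q\nmid\bar c$ by the choice of $D$. So $g=\gcd(\bar q,\bar c)$ is linear in $x,y$, and $\Gamma$ agrees generically with $g\bar U_3/\bar q\bar U_2$. Both submodules are saturated, the first because $\Lambda$ is reflexive and the second by Gauss's lemma. So they are equal.

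If $g$ has coefficient degree $\delta'$, then $\Gamma$ is generated in degree $\delta'+3$. By \eqref{Edeg}, $\delta'=\delta$. Thus $\bar q/g$ is a constant linear form, and the claim follows.

\medskip\noindent\emph{Step 4: the case where $D=t$ is linear.}
If $H\not\subseteq tU_1$, then Step 3 gives $\Lambda/Q_4\cong S/t$, generated in degree $\delta+3$. It must equal its nonzero submodule $\Lambda_0/Q_4\cong U_1/H$, and \eqref{Egoal} follows.

Otherwise $H=tU_1$ and $\Lambda=t^{-1}Q_4$. Then $\delta=0$ by \eqref{Edeg}, so $q$ and $c$ are constant. As $cU_1$ has rank two in $Q_4$, it equals $Q_4$. Hence $\Lambda_0=\Lambda$, and again \eqref{Egoal} holds.

\medskip\noindent\emph{Step 5: if $\deg D\ge2$, then $H$ has a basis with positive coefficient degrees.}
Let $H'\subseteq H$ be generated by the elements of coefficient degree at most one. Let $P$ be generated by a prime factor of $D$. We claim that
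\begin{equation}\label{Enoninj}
H'(P)\to U_1(P)\text{ is not injective.}
\end{equation}

Suppose that it is injective. The module $E_{\le\delta+4}$ is generated by $E^4$, by lifts of $H'$, and possibly by one element congruent to $F_0$ modulo $qU_1+\p^4G$. At $P$ the element $F_0$ equals $c$, which is nonzero in $Q_3(P)$. Hence the span of $E_{\le\delta+4}$ in $G(P)$ contains no quartics other than the multiples of $q$.

On the other hand, $E$ contains $D\ell q+\ell c$ for every $\ell\in U_1$. So its span in $G(P)$ contains $cU_1(P)+qU_2(P)$, which is the space of quartics divisible by $g=\gcd(q,c)$, computed over $\kappa(P)$. If $g=1$, a constant quartic not divisible by $q$ contradicts Lemma~\ref{Lkey}.

If $g$ is linear, choose coordinates so that $q=q_0x^2+q_1xy+q_2y^2$ has $q_0\notin P$. Scale $g$ to the form $q_0x+\zeta y$. Then $\zeta$ is homogeneous of degree $\delta$, and
\[
\zeta^2-q_1\zeta+q_0q_2=0 .
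\]
So $\tilde S=(S/P)[\zeta]$ is a graded module-finite extension of $S/P$. For a suitable constant cubic $f$, the element $gf\in(G\otimes\tilde S)_{\delta+4}$ is not divisible by $q$. This again contradicts Lemma~\ref{Lkey}, and proves \eqref{Enoninj}.

If $H'$ has rank two, choose two independent elements of coefficient degree at most one. Their determinant has degree at most two and is divisible by $\Delta$, hence by $D$. So both have coefficient degree one, and they form a basis of $H$.

Otherwise $H'$ has rank one and equals the free module $H\cap H'_L$. By \eqref{Enoninj}, every prime factor of $D$ divides its generator. So, after a change of coordinates, $H'=S\,tx$ and $D=t^m$ with $t$ linear and $m\ge2$, and $x\notin H$.

If $H\subseteq tU_1$, then $t^{-1}H$ is reflexive and contains the basis vector $x$. It is therefore free, and we are done. If $H\not\subseteq tU_1$, the class of $xc_3$ is a nonzero element of degree $\delta+3$ in the module $\Gamma$ of Step 3, so it generates $\Gamma$. The class of $t^{m-1}yc_3$ also lies in $\Gamma$. Hence $t^{m-1}y-ux\in H$ for some $u\in S_{m-1}$. This element and $tx$ have determinant $D$, so they form a basis of $H$.

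\medskip\noindent\emph{Step 6: conclusion.}
Let $n_1,n_2\ge1$ be the coefficient degrees of the basis from Step 5, so that $\deg\Delta=n_1+n_2$. For $\ell\in H$ we have $\ell\Lambda_0\subseteq Q_5$. This gives a map
\[
H\otimes Q_5^*\longrightarrow\Lambda_0^*=\Lambda^*,\qquad\ell\otimes\chi\longmapsto\chi(\ell\,\cdot\,).
\]
It is surjective at every prime $P$ of height at most two. Indeed, in the notation of \eqref{Eloc} we have $(\Lambda_0)_P=\tau^4\mathfrak n$ and $H_P=\tau(\cO:\mathfrak n)$ for a fractional $\cO$-ideal $\mathfrak n$. Since $\cO^*$ is a free $\cO$-module, $\mathfrak n^*=\Hom_\cO(\mathfrak n,\cO^*)=(\cO:\mathfrak n)\cO^*$.

A reflexive module $M$ of rank two with determinant $S(-d)$ satisfies $M^*\cong M(d)$. The presentation of $Q_i$ gives $d=2i-(i-1)\delta$. So $Q_5^*$ is generated in degree $4\delta-5$, and for $\Lambda$ we have $d=8-3\delta-n_1-n_2$. At primes of height at most two, $\Lambda$ is therefore generated by homogeneous elements of degrees
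\[
(n_i+1)+(4\delta-5)+(8-3\delta-n_1-n_2)=\delta+4-n_{3-i}\le\delta+3\qquad(i=1,2).
\]
Since $\deg D\ge2$, these elements lie in $\Lambda_0$ by \eqref{Edeg}. This proves \eqref{Egoal}, and with it Proposition~\ref{Pfour}. \qed

\section{Examples and Questions}\label{Sq}

\begin{eg}
For $k=3$ we have $b(h,3)=4,4,3$ when $h=4,5,6$, and $b(h,3)=1$ when $h\ge7$. By Theorem~\ref{TSk}, a pair $(h,e)$ with $h\ge4$ is $3$-unbounded exactly when $e\ge7$ for $h=4,5$, when $e\ge6$ for $h=6$, and when $e\ge4$ for $h\ge7$. So under $(S_3)$ only heights two and three remain open.
\end{eg}

\begin{eg}
Boundedness does not force the Cohen--Macaulay property. The ideal
\[
(x,y)^{k+1}+(t_1x^k+t_2x^{k-1}y+\dots+t_{k+1}y^k)
\]
is an $(S_k)$ structure of multiplicity $k(k+3)/2$ with $\pd(R/I)=3$. For $k=2$ it appears in \cite{HMMS} and has multiplicity five, well inside the bounded range of Theorem~\ref{TS2}.
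\end{eg}

In height two, Theorem~\ref{TSk} places the first $k$-unbounded multiplicity between $\binom{k+1}2$ and $\binom{2k+1}2$. These differ by a factor less than four. The upper value is the correct one for $k=1$ and $k=2$.

\begin{qst}
Is $(2,e)$ $k$-bounded for every $e<\binom{2k+1}2$?
\end{qst}

For $h\ge3$, the example with $(h,k,e)=(3,2,5)$ shows that $k+b(h,k)$ need not be the threshold once $b(h,k)>k+1$. Finally, our bounds rely on Theorem~\ref{TAH}, so they are not explicit and give no normal forms. They also concern only ideals primary to a linear prime.

\begin{qst}
Does every homogeneous ideal $I$ of height two and multiplicity at most nine such that $R/I$ is $(S_2)$ satisfy $\pd(R/I)\le3$?
\end{qst}

\end{document}
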